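\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\card}{\mathop{\mathrm{Card}}\nolimits}

\title{Balanced sets of states and the\\ Hybrid \v Cern\'y--Road coloring problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the theorem of Carpi and D'Alessandro on
synchronizing colorings of aperiodic graphs with a Hamiltonian path. It lowers their bound on
the length of a reset word to $n^2-n-1$. A separate combinatorial argument then removes the
hypothesis of a Hamiltonian path.
\end{abstract}

\section{Introduction}

A \emph{reset word} of a deterministic automaton sends all the states to one and the same
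state, and an automaton with such a word is \emph{synchronizing}. The \emph{\v Cern\'y
conjecture} \cite{Cerny} predicts that, with $n$ states, a shortest reset word has length at
most $(n-1)^2$. The \emph{Road coloring theorem}, conjectured in \cite{AGW} and proved by
Trahtman \cite{trah}, says that every strongly connected aperiodic graph of constant outdegree
(an \emph{AGW-graph}) underlies some synchronizing automaton. See \cite{V22} for a survey of
the area.

Volkov's \emph{Hybrid \v Cern\'y--Road coloring problem} \cite{V} asks how short a reset word
can be made when the graph is given and the coloring may be chosen. Some graphs with $n$
vertices require length $n^2-3n+3$ (see \cite{AGV}). Improving on their earlier work
\cite{CD10}, Carpi and D'Alessandro \cite[Theorem 1]{CD} showed that an AGW-graph with $n>1$
vertices and a Hamiltonian path has a coloring with a reset word of length at most
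\begin{equation}\label{eq:CD}
2n^2-4n+1-2(n-1)\ln\frac n2 .
\end{equation}
Their proof develops the theory of independent sets of words. It characterizes maximal
reducible sets, bounds the rank of a linear system, estimates harmonic sums, and determines
the minimal rank of a word. These results bound the cost of collapsing a stable set, and
Trahtman's criterion for stable pairs then permits an induction.

More recently, Zhu \cite{Zhu} proved the \v Cern\'y conjecture for $1$-cluster automata,
extending Dubuc's theorem on circular automata \cite{Dubuc}. His proof uses a Fitting
decomposition, filtered spaces and a spectral descent. His theorem can replace the part of
\cite{CD} in which the first coloring tried is already synchronizing, but it does not cover the
other case.

We prove the theorem of Carpi and D'Alessandro with the bound $n^2-n-1$, which never exceeds
(\ref{eq:CD}). The only result quoted is the Cayley--Hamilton theorem. We enlarge the preimage
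of a state for as long as possible. If this does not produce a reset word, it stops at a set
that we call \emph{balanced}. The Nerode congruence of this set gives a smaller graph, and the
word already built collapses one of its classes. One construction thus supplies both the
quotient and the word needed to return from it. Stable pairs, maximal reducible sets, minimal
ranks and the analytic estimates are no longer needed.

Several ideas come from earlier work. The initial coloring, and the induction with two cases
according to the size of the quotient, are those of \cite{CD}. The lifting of a coloring from a
quotient is due to Culik, Karhum\"aki and Kari \cite{ckk}. Preimages are counted on the cycle
as in \cite{BP}, and sets whose preimages all have equal weight occur in \cite{Fr,Kari,CD}.
Lemma \ref{lem:pair} is a counting version of an argument of \cite{trah}. For synchronizing
automata, Lemma \ref{lem:ext} is the extension theorem of Dubuc and Zhu, whose $1$-cluster form
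was conjectured in \cite{KKS}. Grading words by the number of letters other than $a$ comes from
\cite{Dubuc,Zhu}, and our identity (\ref{eq:c}) plays the role of Zhu's annular cancellation.
Our contribution to that lemma is to read the identity off one characteristic polynomial.

The same proof works for all AGW-graphs once a suitable initial coloring is available. We find
one by adapting Trahtman's edge exchanges so that they keep a single cycle. To our knowledge,
no quadratic bound was previously known for arbitrary AGW-graphs.

Section \ref{sec:prel} fixes the notation, and Section \ref{sec:bal} deals with balanced sets.
The main theorem is proved in Section \ref{sec:hyb}. Section \ref{sec:all}, on which the main
theorem does not depend, treats arbitrary AGW-graphs.

\section{Preliminaries}\label{sec:prel}

An \emph{automaton} $\A=\langle Q,A,\delta\rangle$ consists of a finite set of states $Q$, a
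finite alphabet $A$ and a map $\delta:Q\times A\to Q$, extended to words as usual. The empty
word is $\epsilon$. We abbreviate $\delta(q,w)$ to $qw$, and for $S\subseteq Q$ we put
\[
Sw=\{qw\mid q\in S\},\qquad Sw^{-1}=\{q\in Q\mid qw\in S\}.
\]
We write $\underline S\in\Q^Q$ for the characteristic row vector of $S$, and $\varphi(w)$ for
the matrix whose $(p,q)$ entry is $1$ if $pw=q$ and $0$ otherwise. Then
$\varphi(uv)=\varphi(u)\varphi(v)$ and
$\underline S\,\varphi(w)\,\underline T^{\top}=\card(S\cap Tw^{-1})$.

Graphs are finite and directed, and may have loops and multiple edges. A graph is
\emph{aperiodic} if the lengths of its cycles have no common divisor greater than $1$. The graph
of $\A$ has an edge from $q$ to $qb$ for each $q\in Q$ and $b\in A$, and $\A$ is a
\emph{coloring} of this graph. If the graph is strongly connected, $\A$ is \emph{transitive}.

A \emph{congruence} is an equivalence $\rho$ on $Q$ such that every letter maps every class into
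a class. The classes are the states of the \emph{quotient} $\A/\rho$. Paths of $\A$ project to
paths of $\A/\rho$ of the same length, and closed paths stay closed. So if the graph of $\A$ is
an AGW-graph, the graph of $\A/\rho$ is one too. Each $T\subseteq Q$ is a union of classes of
its \emph{Nerode congruence} $\rho_T$, which relates $p$ and $q$ when
\[
pw\in T\iff qw\in T\qquad\text{for all }w\in A^*.
\]

An automaton is \emph{$1$-cluster} if the edges labeled by some letter $a$ contain exactly one
simple cycle. We always denote the set of states of this cycle by $C$, and put
\[
n=\card(Q),\qquad k=\card(C),\qquad \ell=n-k .
\]
The letter $a$ permutes $C$, the word $a^k$ fixes each state of $C$, and $Qa^\ell=C$. The matrix
$\varphi(a)$ is block triangular, with a cyclic permutation block on $C$ and a nilpotent block
on $Q\setminus C$. Its characteristic polynomial is therefore $X^\ell(X^k-1)=X^n-X^\ell$.

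\section{Balanced sets}\label{sec:bal}

Throughout this section, $\A$ is a $1$-cluster automaton.

\begin{definition}
A set $T\subseteq Q$ is \emph{periodic} if $T(a^k)^{-1}=T$. It is \emph{balanced} if it is
periodic and $\card(C\cap Tw^{-1})=\card(C\cap T)$ for all $w\in A^*$.
\end{definition}

We first show that any other periodic set can be enlarged quickly.

\begin{lemma}\label{lem:ext}
If $T$ is periodic and not balanced, then some word $w$ of length $n$ satisfies
$\card(C\cap Tw^{-1})>\card(C\cap T)$.
\end{lemma}

\begin{proof}
Let $s=\card(C\cap T)$ and $\beta=(\underline T-\frac sk\underline Q)^{\top}$, and put
\[
f(w)=\underline C\,\varphi(w)\,\beta=\card(C\cap Tw^{-1})-s .
\]
Then $f(\epsilon)=0$ and $f(aw)=f(w)=f(wa^k)$ for all $w$. Let the \emph{weight} $\|w\|$ be the
number of occurrences in $w$ of letters other than $a$. Let $r$ be the least weight of a word on
which $f$ is nonzero, and let $u$ be a shortest word of weight $r$ with $f(u)\ne0$. Then $u$
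begins with a letter other than $a$.

Moreover $|u|<n$. Otherwise $u$ has more than $n$ prefixes, so for some factorization $u=u'u''$
the vector $\underline C\varphi(u')$ is a linear combination of the vectors
$\underline C\varphi(y)$, with $y$ a proper prefix of $u'$. Then $f(u)$ is a linear combination
of the numbers $f(yu'')$. These all vanish, since $yu''$ is shorter than $u$ and has weight at
most $r$.

Let $W$ be the set of words of length $n$ and weight $r$ that do not begin with $a^k$. Write
$n-|u|=i+jk$ with $0\le i<k$. The word $a^iua^{jk}$ lies in $W$, and $f$ is nonzero on it. So it
suffices to prove that $\sum_{w\in W}f(w)=0$.

Let $c_t$ be the sum of $f$ over the words of length $t$ and weight $r$, and consider the matrix
$N=\varphi(a)+z\sum_{b\ne a}\varphi(b)$ over $\Q[z]$. By the choice of $r$,
\[
\underline C\,N^t\beta=\sum_{|w|=t}f(w)z^{\|w\|}\equiv c_tz^r\pmod{z^{r+1}}
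\qquad(t\ge0).
\]
The characteristic polynomial $\chi$ of $N$ is congruent to $X^n-X^\ell$ modulo $z$. The
Cayley--Hamilton theorem gives $\underline C\,\chi(N)\,\beta=0$, and taking the coefficient of
$z^r$ we get
\begin{equation}\label{eq:c}
c_n-c_\ell=0 .
\end{equation}
As $f(a^kw)=f(w)$, the words beginning with $a^k$ contribute exactly $c_\ell$ to $c_n$. Hence
$\sum_{w\in W}f(w)=c_n-c_\ell=0$.
\end{proof}

Iterating the lemma leads to the following alternative.

\begin{proposition}\label{prop:alt}
If $k<n$, then at least one of the following holds:
\begin{enumerate}
\item $\A$ has a reset word of length at most $n^2-n-1$;
\item there are a balanced set $T\neq\emptyset,Q$ and a word $v$ such that $\card(Tv)=1$ and
$|v|\le n^2/2-n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $q\in C$, and let $s(v)$ be the number of states of $C$ that the word $v$ sends to $q$.
Consider the words $v\in a^\ell A^*$ such that
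\begin{equation}\label{eq:len}
|v|\le s(v)(n+\ell)-n .
\end{equation}
The word $a^\ell$ is one of them, with $s(a^\ell)=1$. Choose such a word $v$ with $s=s(v)$
maximal, and let $T=\{q\}v^{-1}$. This set is periodic, because $a^{k+\ell}$ and $a^\ell$ act
alike. If it were not balanced, Lemma \ref{lem:ext} would give a word $w$ of length $n$ with
$s(a^\ell wv)=s(wv)>s$. The word $a^\ell wv$ would satisfy (\ref{eq:len}), against the choice
of $v$. So $T$ is balanced. Note that $k(n+\ell)=n^2-\ell^2\le n^2-1$.

Suppose $s=k$. Since $v$ begins with $a^\ell$ and $Qa^\ell=Ca^\ell$, we have $Qv=Cv=\{q\}$. By
(\ref{eq:len}), the first statement holds.

Suppose $s<k$, and choose $i$ with $qa^i\notin T$. The sets $T$ and $T(va^i)^{-1}$ are disjoint,
and each contains $s$ states of $C$. Thus $s\le k/2$ and, by (\ref{eq:len}), the second
statement holds.
\end{proof}

Call $\A$ \emph{pointed} if $Qa^j=C\cup\{p\}$ for some $j\ge0$ and some state $p\notin C$. In
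this case balanced sets give proper quotients.

\begin{lemma}\label{lem:pair}
If $\A$ is transitive and pointed and $T$ is balanced, then $\rho_T$ has fewer than $n$ classes.
\end{lemma}

\begin{proof}
The state $p'=pa^k$ differs from $p$, because $p\notin C$. By transitivity, there is a word
$u\in A^*a^j$ with $p\in Cu$. It sends some number $\mu\ge1$ of states of $C$ to $p$, and the
others into $C$. The word $ua^k$ sends the same $\mu$ states to $p'$, and agrees with $u$ on the
rest of $C$. If, for some word $w$, exactly one of $pw$ and $p'w$ belonged to $T$, then
\[
\card(C\cap T(uw)^{-1})-\card(C\cap T(ua^kw)^{-1})=\pm\mu\ne0 .
\]
This is impossible, as $T$ is balanced. So $\rho_T$ relates $p$ and $p'$.
\end{proof}

\section{The Hybrid \v Cern\'y--Road coloring problem}\label{sec:hyb}

\subsection{Relabeling}

We need the lifting construction of \cite{ckk}, with lengths recorded.

\begin{lemma}\label{lem:lift}
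Let $\A$ be a coloring of an AGW-graph $G$, let $\rho$ be a congruence with $m$ classes, and
suppose that $\card(Kv)=1$ for a class $K$ and a word $v$. If the graph of $\A/\rho$ has a
coloring with a reset word $u$, then $G$ has a coloring with a reset word of length at most
$|u|+m-1+|v|$.
\end{lemma}

\begin{proof}
Let $\widehat\delta$ be the transition function of the given coloring of the quotient graph. For
each class $H$ there is a permutation $\pi_H$ of $A$ such that, for every letter $b$, the class
$\widehat\delta(H,b)$ contains $H\pi_H(b)$. Define a coloring of $G$ by
$\delta'(q,b)=q\,\pi_H(b)$ for $q\in H$. Then $\delta'(H,b)\subseteq\widehat\delta(H,b)$, so
$\delta'(Q,u)$ lies in one class. The quotient graph is strongly connected, so
$\delta'(Q,uy)\subseteq K$ for some word $y$ with $|y|\le m-1$.

If a set $S$ lies in a class $H$, then $Sb=\delta'(S,\pi_H^{-1}(b))$, and this set again lies in
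a class. Translating $v$ letter by letter, we obtain a word $v'$ with $|v'|=|v|$ and
$\delta'(K,v')=Kv$. Thus $uyv'$ is a reset word for $\delta'$.
\end{proof}

\subsection{Hamiltonian paths}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Every AGW-graph $G$ with $n>1$ vertices and a Hamiltonian path has a coloring with a reset word
$w$ such that
\[
|w|\le n^2-n-1\le 2n^2-4n+1-2(n-1)\ln\frac n2 .
\]
\end{theorem}

\begin{proof}
The second inequality follows at once from $\ln(n/2)\le n/2-1$. We prove the first by strong
induction on $n$.

There is a Hamiltonian path $(q_0,\dots,q_{n-1})$ together with an edge $(q_{n-1},q_\ell)$,
$\ell\ge1$. Indeed, take any Hamiltonian path and any edge leaving its last vertex. If they form
a Hamiltonian cycle, then by aperiodicity some vertex has an edge to a vertex other than its
successor on the cycle, and we renumber the cycle so that it comes last.

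Let $\A$ be a coloring in which this path and this edge are labeled $a$. It is $1$-cluster with
$C=\{q_\ell,\dots,q_{n-1}\}$, and it is pointed because $Qa^{\ell-1}=C\cup\{q_{\ell-1}\}$.

Apply Proposition \ref{prop:alt}. In the first case we are done, so let $T$ and $v$ be as in the
second, and let $m$ be the number of classes of $\rho_T$. We have $m>1$ because
$T\ne\emptyset,Q$, and $m<n$ by Lemma \ref{lem:pair}. (In particular, this case does not arise
for $n=2$.) The classes of $q_0,q_0a,q_0a^2,\dots$, listed up to the first repetition, form a
Hamiltonian path of $\A/\rho_T$. By induction, the graph of $\A/\rho_T$ has a coloring with a
reset word $u$ such that $|u|+m-1\le m^2-2$.

If $m>n/2$, some class is a singleton. Lemma \ref{lem:lift}, applied to this class and the empty
word, gives a coloring of $G$ with a reset word of length at most
\[
m^2-2\le n^2-2n-1 .
\]
If $m\le n/2$, we apply Lemma \ref{lem:lift} to a class contained in $T$ and the word $v$. The
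resulting length is at most
\[
m^2-2+\frac{n^2}2-n\le\frac34n^2-n-2 .
\]
Both bounds are less than $n^2-n-1$.
\end{proof}

\section{Arbitrary AGW-graphs}\label{sec:all}

The Hamiltonian path served only to provide a pointed coloring. We now find a substitute for it.
Let $G$ be an AGW-graph with vertex set $Q$ and $n>1$ vertices.

A \emph{skeleton} is a map $\sigma:Q\to Q$ with exactly one cycle $C$, such that each pair
$(q,q\sigma)$ is an edge. It is the action of the letter $a$ in some $1$-cluster coloring of
$G$. The \emph{level} of $q$ is the least $i\ge0$ with $q\sigma^i\in C$. The \emph{branch} of a
vertex $x$ of level $1$ is the set of vertices $q$ whose trajectory $q,q\sigma,q\sigma^2,\dots$
contains $x$. If the maximal level $h$ is positive and all vertices of level $h$ lie in the
branch of $x$, then $Q\sigma^{h-1}=C\cup\{x\}$ and the coloring is pointed.

The redirections in the next proof are those of Trahtman \cite{trah} (see also \cite{BP2}), who
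allows several cycles. Maximizing the size of a branch is what lets us keep a single one.

\begin{proposition}\label{prop:skel}
Either $G$ has a pointed $1$-cluster coloring, or there are vertices $x\ne y$ and $r$ such that
all edges leaving $x$ or $y$ end in $r$.
\end{proposition}

\begin{proof}
Suppose that there is no pointed coloring. Then, for every skeleton and every $h\ge0$,
\begin{equation}\label{eq:star}
\text{if some vertices have level $>h$, they do not all lie in one branch.}
\end{equation}

Let $D$ be a simple cycle and let $e\notin D$ have an edge into $D$. There is a skeleton with
cycle $D$ in which one branch contains every vertex that can reach $e$ while avoiding $D$. To
build it, send $e$ into $D$, send each other such vertex one step along a shortest path to $e$
avoiding $D$, and send each remaining vertex outside $D$ one step along a shortest path to $D$.

By aperiodicity, some simple cycle is not Hamiltonian, so some skeleton has a branch. Call a
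pair $(\sigma,B)$, made of a skeleton and one of its branches, \emph{optimal} if $\card(B)$ is
as large as possible and, subject to this, the cycle of $\sigma$ is as long as possible.

Let $(\sigma,B)$ be an optimal pair, with cycle $C$ and maximal level $h\geq1$. Let $p\notin B$
be a vertex of level $h$; there is one by (\ref{eq:star}). Let $(t,p)$ be an edge, and put
\[
P=\{p,p\sigma,\dots,p\sigma^{h-1}\},\qquad x=p\sigma^{h-1},\qquad r=x\sigma .
\]
The following three claims hold for all such choices.

\medskip\noindent
\emph{Claim 1. Every cycle of $G$ meets $B\cup C$.}

Suppose that a simple cycle $D$ does not, and let $e$ be the last vertex before $D$ on a shortest
path from $C$ to $D$. Every vertex of $B\cup C$ can reach $e$ while avoiding $D$. The
construction above then gives a branch larger than $B$, a contradiction.

\medskip\noindent
\emph{Claim 2. We have $t\in C$ and $r=t\sigma^{h+1}$.}

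Let $\tau$ agree with $\sigma$ except that $t\tau=p$. By Claim 1, $t\notin P$. If $t\notin C$,
then $\tau$ is a skeleton with cycle $C$. Its vertices of level $>h$ are exactly those whose
trajectory contains $t$, and they all lie in the branch of $x$. This contradicts
(\ref{eq:star}), so $t\in C$.

Let $d\ge0$ be least such that $t\sigma^{d+1}=r$, and let $I=\{t\sigma^i\mid1\le i\le d\}$. Then
$\tau$ is a skeleton with cycle $(C\setminus I)\cup P$, and $B$ is contained in one of its
branches. By optimality, $B$ is a branch of $\tau$ and $d\ge h$. Under $\tau$, every vertex
still reaches $C$ within $h$ steps. A vertex of $\tau$-level $>h$ must therefore pass through
$I$, and so lies in the branch of $t\sigma^d$. By (\ref{eq:star}), there is no such vertex.
Since $t\sigma$ has $\tau$-level $d$, we get $d=h$, which proves the claim.

We have also shown that $(\tau,B)$ is optimal, and that $t\sigma\notin B$ has the maximal
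$\tau$-level $h$.

\medskip\noindent
\emph{Claim 3. All edges leaving $x$ end in $r$.}

Let $(x,r')$ be an edge, and let $\sigma'$ agree with $\sigma$ except that $x\sigma'=r'$. By
Claim 1, $r'$ is not in the branch of $x$, so $\sigma'$ is a skeleton with cycle $C$. Only the
vertices of that branch can change level, and they lie in one branch of $\sigma'$. If
$r'\notin C$, the level of $p$ would exceed $h$, contradicting (\ref{eq:star}). So $r'\in C$,
and $\sigma'$ has the same levels and branches as $\sigma$. Claim 2, applied to the optimal pair
$(\sigma',B)$ with the same $p$ and $t$, gives $r'=t(\sigma')^{h+1}=t\sigma^{h+1}=r$.

\medskip
Finally, apply Claim 3 to $(\tau,B)$, with $t\sigma$ in place of $p$. It shows that all edges
leaving $y=t\sigma^h$ end in $r$ as well. Since $y\in C$ and $x\notin C$, the proof is complete.
\end{proof}

\begin{theorem}\label{thm:all}
Every AGW-graph with $n>1$ vertices has a coloring with a reset word of length at most
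$n^2-n-1$.
\end{theorem}

\begin{proof}
We show that there is a $1$-cluster coloring with $k<n$ in which $\rho_T$ has fewer than $n$
classes for every balanced set $T$. In the first case of Proposition \ref{prop:skel}, this
follows from Lemma \ref{lem:pair}. In the second case, take any $1$-cluster coloring. We have
$xw=yw$ for every nonempty word $w$. In particular $a$ is not a permutation, so $k<n$. If $T$ is
periodic, then $xa^k=ya^k$ also gives $x\in T\iff y\in T$. Hence $\rho_T$ relates $x$ and $y$.

Now argue by strong induction on $n$, and apply Proposition \ref{prop:alt} to this coloring.
Either we are done, or we obtain $T$ and $v$ such that the quotient by $\rho_T$ colors an
AGW-graph with $m$ vertices, $1<m<n$. The induction hypothesis applies to that graph, and the
last paragraph of the proof of Theorem \ref{thm:main} gives the bound.
\end{proof}

We end with a small refinement.

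\begin{remark}
Zhu \cite{Zhu} proves that every synchronizing $1$-cluster automaton with $n$ states has a reset
word of length at most $(n-1)^2$. If this is used in the first case of Proposition
\ref{prop:alt}, the bound in Theorems \ref{thm:main} and \ref{thm:all} becomes $(n-1)^2$.
Indeed, the induction then gives $|u|+m-1\le m(m-1)$, and the two final estimates become
$(n-1)(n-2)$ and $\frac34n(n-2)$. Our argument does not decide whether $n^2-3n+3$ always
suffices.
\end{remark}

\end{document}
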